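\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Zero and all non-integers are characterizing slopes for $T_{5,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni and Zhang proved that the nontrivial slopes $\frac pq>-1$ outside $\{0,1,\pm\frac12,\pm\frac13\}$ are characterizing for the torus knot $T_{5,2}$. We show that every nontrivial slope is characterizing for $T_{5,2}$, with the possible exception of $1$ and the negative integers. In particular, $T_{5,2}$ is determined by its $0$--surgery, which settles a case left open by Baldwin and Sivek. The proof for the slope $0$ combines the fixed point theory of surface maps with the Casson invariant.
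\end{abstract}

\section{Introduction}

Write $S^3_{p/q}(K)$ for the result of $\frac pq$--surgery on a knot $K\subset S^3$, and $\cong$ for an orientation preserving homeomorphism. The slope $\frac pq$ is {\it characterizing} for $K_0$ if $K_0$ is the only knot $K$ with $S^3_{p/q}(K)\cong S^3_{p/q}(K_0)$. Every nontrivial slope is characterizing for the unknot \cite{KMOS}, the trefoils and the figure--$8$ knot \cite{OSTref}.

Ni and Zhang expect the same of $T_{5,2}$. In \cite{NZ1} they confirmed this apart from the negative integers and a finite set of slopes with $-47\le p\le32$ and $1\le q\le8$. In \cite{NZ2}, using \cite{BHS}, they confirmed it for all $\frac pq>-1$ outside $\{0,1,\pm\frac12,\pm\frac13\}$. For non-integer slopes on other torus knots, see \cite{McCoy}.

The slope $0$ is known to be characterizing for several families of genus one knots \cite{Gabai3,BS0,MS}. Baldwin and Sivek \cite{BSTrace} proved that every L-space knot is determined by its $0$--trace. They noted that the corresponding question for the $0$--surgery is open even for $T_{5,2}$, and that no integer $n\le0$ was known to be characterizing for any positive torus knot other than the trefoil. We prove the following.

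\begin{thm}\label{thm:main}
Every slope in $\mathbb Q\setminus\{1,-1,-2,-3,\dots\}$ is characterizing for $T_{5,2}$. In particular, this holds for $0$ and for every non-integer slope.
\end{thm}

As far as we know, $T_{5,2}$ and its mirror are the first knots of genus greater than one for which $0$ has been shown to be characterizing.

We do not prove the full conjecture: the slope $1$ and the negative integers remain open. The next theorem, which is the first half of the proof of Theorem~\ref{thm:main}, restricts any counterexample at those slopes.

\begin{thm}\label{thm:rest}
Suppose that $S^3_{p/q}(K)\cong S^3_{p/q}(T_{5,2})$, where $\frac pq\le1$ and $K\ne T_{5,2}$. Then $\frac pq$ is an integer, $K$ is hyperbolic, and one of the following holds.

1) $K$ is fibered of genus $g\ge2$. Its monodromy has fractional Dehn twist coefficient $0$ and a single boundary prong. The rank of $\HFK(K,g-1)$ is $3$ if $g=2$, and $2$ if $g>2$.

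2) $K$ has genus one and $\frac pq=\pm1$.
\end{thm}

Theorem~\ref{thm:rest} is proved in Section~\ref{sec:rest}. The fibered case refines arguments of Ni \cite{NiExc} and Baldwin--Ni--Sivek \cite{BNS}. The genus one case uses a finite type obstruction of the kind applied in \cite{Ito,BS52}.

Section~\ref{sec:zero} treats the slope $0$. It is not enough to know that the surgered manifold is Seifert fibered, since hyperbolic knots can have such $0$--surgeries \cite{MoSo}. As in \cite{BSTrace}, we locate the cores of the two surgeries as fixed points of the closed monodromy. In \cite{BSTrace} the two cores coincide. Here they form a two-component link, and the main work is to show that the manifold which should be $S^3$ has nonzero Casson invariant.

\section{Proof of Theorem \ref{thm:rest}}\label{sec:rest}

Throughout this section $q>0$, $\frac pq\le 1$, $K\ne T_{5,2}$, and
\[Y=S^3_{p/q}(K)\cong S^3_{p/q}(T_{5,2}).\]
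By \cite{Moser}, $Y$ is Seifert fibered over the hyperbolic orbifold $S^2(2,5,10q-p)$. It is irreducible and contains no incompressible torus. We start from \cite[Theorem~4.1]{NZ1} and the remark following it.

\begin{thm}[Ni--Zhang]\label{thm:NZ}
One of the following holds.

1) For some $n\ge1$, $K$ is fibered of genus $n+1$ and
\[\Delta_K(T)=(T-1+T^{-1})+(T-2+T^{-1})(T^n+T^{-n}).\]

2) $K$ has genus one, $\Delta_K(T)=3T-5+3T^{-1}$, and $p$ is prime to $6$.
\end{thm}

If $n=1$, then $\Delta_K=\Delta_{T_{5,2}}$, which is irreducible. If $n\ge2$, the coefficient of $T^n$ is $-2$. When $p=0$ we have $n=1$, because the $0$--surgery determines $\Delta_K$.

\begin{lem}\label{lem:hyp}
$K$ is hyperbolic.
\end{lem}
\begin{proof}
If $K$ is a torus knot, the coefficients of $\Delta_K$ lie in $\{0,\pm1\}$, so $n=1$ and $K=T_{5,-2}$. This is excluded by the orders of the singular fibers when $p\ne0$, and by the signature when $p=0$.

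Suppose $K$ is a satellite with companion $C$. The companion torus compresses in $Y$, so by \cite{GSurg,Sch} the pattern is a $0$-- or $1$--bridge braid, with winding number $b\ge2$. Hence $g(K)\ge2$. Thus $K$ and $C$ are fibered, and
\[\Delta_K(T)=\Delta_C(T^b)\Delta_P(T),\qquad \Delta_C\ne1,\]
where $P$ is the closure of the braid in $S^3$. Up to mirroring, $P$ is an L-space knot \cite{GLV}, so its Alexander coefficients lie in $\{0,\pm1\}$ \cite{OSLens}. The second coefficient of $\Delta_K$ equals that of $\Delta_P$, so $n=1$. But $\Delta_{T_{5,2}}$ has no nonconstant factor which is a polynomial in $T^b$.
\end{proof}

We use Floer homology with coefficients in $\Z/2$. For a knot $J$ and $s\ge0$, put
\[X_s(J)=H_*\big(CFK^\infty(J)\{i<0,\ j\ge s\}\big).\]
This is the kernel of the surjection $v_s\colon H_*(A_s^+)\to H_*(B^+)$ in the surgery formula \cite{OSRat}. Its Euler characteristic is the torsion coefficient $t_s(J)$, defined by
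\[\Delta_J(T)=1+(T-2+T^{-1})\sum_{s\in\Z}t_{|s|}(J)T^s.\]
For $T_{5,\pm2}$ we have $X_s=0$ when $s\ge2$, while $X_0$ and $X_1$ have rank one. Their degrees are $-2,-2$ for $T_{5,2}$ and $0,2$ for $T_{5,-2}$.

Let $J=K$ if $p\ge0$, and let $J$ be the mirror of $K$ if $p<0$. The following is essentially \cite[Proposition~4.2]{NZ1}.

\begin{lem}\label{lem:even}
Each $X_s(J)$ is supported in even degrees, so it has rank $t_s(K)$.
\end{lem}
\begin{proof}
The group $HF^+$ of a positive surgery is the kernel of a surjection from a sum of groups $H_*(A^+_s)$, in which every $s$ occurs, to a sum of copies of $H_*(B^+)$. So it has even $\Z/2$--grading if and only if every $X_s$ does. This proves the lemma when $p\ne0$.

When $p=0$, use the exact triangle
\[\cdots\to HF^+(S^3)\to HF^+(S^3_0(K))\to HF^+(S^3_1(K))\to\cdots\]
of \cite{OSAbs}. The same triangle for $T_{5,2}$ shows that the odd part of $HF^+(Y)$ is a single tower, with lowest degree $-\frac12$. For $K$, the first map lands in this tower, has degree $-\frac12$, and is an isomorphism onto it in high degrees. By $U$--equivariance it is an isomorphism onto the tower. Hence $HF^+(S^3_1(K))$ is even, and the previous paragraph applies.
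\end{proof}

We need four facts. In the first three, $K$ is a hyperbolic fibered knot of genus $g$, $r$ is the rank of $\HFK(K,g-1)$, and $c(K)$ is the fractional Dehn twist coefficient.

{\bf Fact (i)} The monodromy has at most $r-1$ essential fixed point classes \cite[Theorem~1.2]{NiFix}. Each interior fixed point of its pseudo-Anosov representative is such a class. If the $k$ boundary prongs are fixed, the boundary gives one further class, of index $-k$ \cite{JG}.

{\bf Fact (ii)} If the vertical differential $\partial_v\colon\HFK(K,g)\to\HFK(K,g-1)$ and the horizontal differential $\partial_h\colon\HFK(K,g-1)\to\HFK(K,g)$ are both nonzero, then $c(K)=0$. This follows from \cite[Theorem~1.3 and Remarks~1.4]{BNS}, applied to $K$ and its mirror: the monodromy is neither right- nor left-veering.

{\bf Fact (iii)} If $g=2$ and $c(K)\ne0$, then the pseudo-Anosov representative has an interior fixed point \cite[Theorem~B]{FRW}.

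{\bf Fact (iv)} A pseudo-Anosov flow on a Seifert fibered space is, up to finite covers, a geodesic flow, and so has no singular orbits \cite[Theorem~4.1]{BF}.

\begin{prop}\label{prop:fib}
In case 1) of Theorem~\ref{thm:NZ}, we have $q=1$ and conclusion 1) of Theorem~\ref{thm:rest} holds.
\end{prop}
\begin{proof}
Let $g=n+1$. Using a reduced model of $CFK^\infty(J)$, the group $X_{g-2}(J)$ is the homology of
\[\HFK(J,g)\xrightarrow{\partial_v}\HFK(J,g-1)\xrightarrow{\partial_h}\HFK(J,g).\]
The outer terms have rank one, so Lemma~\ref{lem:even} gives
\[r=t_{n-1}(K)-2+2(\operatorname{rank}\partial_v+\operatorname{rank}\partial_h).\]
If $n\ge2$, then $t_{n-1}(K)=0$, and $r\ge2$ by the form of $\Delta_K$. So $r=2$ and both differentials are nonzero.

If $n=1$, then $t_0(K)=1$, so $r$ is $1$ or $3$. If $r=1$, Fact (i) says that there is no interior fixed point and that the boundary prongs are rotated. Then $c(K)\ne0$, contrary to Fact (iii). So $r=3$, and again both differentials are nonzero.

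In all cases $c(K)=0$ by Fact (ii). If there are $k$ boundary prongs, their suspensions meet the boundary torus in $k$ meridians. Suppose $kq\ge2$. Then Fried's surgery \cite{Fried1} gives a pseudo-Anosov flow on $Y$ in which the core of the surgery has $kq$ prongs. By Fact (iv), $kq=2$ and the monodromy has no interior singularities. But then the Euler--Poincar\'e formula gives $k=4g-2\ge6$, a contradiction. Hence $k=q=1$.
\end{proof}

\begin{prop}\label{prop:g1}
In case 2) of Theorem~\ref{thm:NZ}, we have $\frac pq=\pm1$.
\end{prop}
\begin{proof}
A Seifert fibered surgery on a hyperbolic knot of genus one has $0<|p|\le3$ \cite[Theorem~1.5]{BGZ}. So $p=\pm1$.

Let $P(\cdot)$ denote the Poincar\'e series of a graded vector space, in a variable $z$. For a knot with $X_s=0$ for $s\ge2$, the surgery formula \cite{OSRat} gives
\[P\big(HF^+(S^3_{1/q})\big)-\frac1{1-z^2}=qP(X_0)+2(1+z^2+\dots+z^{2q-2})P(X_1).\]
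For $J$ we have $X_1=0$, so the right side is divisible by $q$. For $T_{5,\pm2}$ and $q\ge2$, its highest coefficient is $2$. Therefore $q\le2$.

To exclude $q=2$ we use Ohtsuki's invariant $\lambda_2$. Let $a_i$ be the coefficients of the Conway polynomial, let $V$ be the Jones polynomial, and let $v_i$ be the $i$th derivative of $V(e^h)$ at $h=0$. Lin and Wang \cite{LW} proved that
\[\lambda_2(S^3_{1/j})=\tfrac j2v_2-\tfrac j3v_3+j^2\big(v_2+\tfrac53v_2^2-60a_4\big).\]
The convention for $V$ affects only the sign of $v_3$, which will not matter. Both of our knots have $a_2=3$, hence the same $v_2=-6a_2$. Also $a_4(K)=0$ and $a_4(T_{5,2})=1$. Taking $j=\pm2$ gives
\begin{equation}\label{eq:v3}
v_3(K)-v_3(T_{5,2})=\pm360.
\end{equation}

For any knot, $V(t)=1-(1-t)(1-t^3)W(t)$ with $W\in\Z[t^{\pm1}]$. Moreover $V(-1)=\Delta(-1)$ and $V(i)=(-1)^{a_2}$; see \cite[\S12]{Jones}. Expanding at $t=1$ gives $W(1)=a_2$ and $v_3=-18(2W(1)+W'(1))$. So (\ref{eq:v3}) says that the two values of $W'(1)$ differ by $20$.

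Let $s_j$ be the sum of the coefficients of $W$ in degrees congruent to $j$ modulo $4$. For both knots $W(i)=1$, so $s_1=s_3$ and $s_0-s_2=1$. Hence $W'(1)\equiv2s_2\pmod4$. We also have $s_0+s_2=\frac12(3+W(-1))$. For $K$ we have $\Delta(-1)=-11$, so $W(-1)=3$ and $s_2=1$. For $T_{5,2}$ we have $\Delta(-1)=5$, so $W(-1)=-1$ and $s_2=0$. Thus the two values of $W'(1)$ are distinct modulo $4$, a contradiction.
\end{proof}

Lemma~\ref{lem:hyp} and Propositions~\ref{prop:fib} and~\ref{prop:g1} prove Theorem~\ref{thm:rest}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:zero}

Slopes greater than $1$ are characterizing by \cite[Theorem~1.1]{NZ2}. By Theorem~\ref{thm:rest}, only the slope $0$ remains. So suppose that $Y=S^3_0(K)\cong S^3_0(T_{5,2})$ with $K\ne T_{5,2}$. Then conclusion 1) of Theorem~\ref{thm:rest} holds with $g=2$.

Collapse the boundary of the fiber of $K$ to a point $x$. This gives a homeomorphism $f$ of a closed genus two surface which is pseudo-Anosov relative to $x$ and has one prong at $x$. Its mapping torus is $Y$, and the orbit $K^*$ of $x$ is the core of the surgery. The meridian $\mu$ of $K$ is a framing of $K^*$. Since $c(K)=0$, it is represented by a curve in the suspension of the stable prong.

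The point $x$ has fixed point index $0$. Since $\Delta_K=\Delta_{T_{5,2}}$, the Lefschetz number of $f$ is $1$. By Fact (i) with $r=3$, there is exactly one other fixed point $y$, and its index is $1$. In particular, $f$ rotates the prongs at $y$.

Let $N$ be the exterior of $T_{5,2}$, with fiber $F$ and monodromy $\varphi$ of order $10$. The fibration of $Y$ is unique, so we may identify $Y$, fiber by fiber, with the mapping torus of the capped-off $\varphi$. That map has a single fixed point, the center $y_0$ of the cap.

The formal sum of the free homotopy classes of the period one orbits, weighted by index, depends only on the fibered manifold \cite{Jiang}. So the orbits of $y$ and $y_0$ are freely homotopic. Freely homotopic sections of a surface bundle over the circle are isotopic through sections, so we may assume that these orbits coincide. Blowing up this orbit, we obtain the following.

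\begin{quote}
There is a flow $\Phi$ on $N$, transverse to the fibers and tangent to $\partial N$, whose return map is pseudo-Anosov relative to $x$. Its only closed orbit of period one is $K^*$.
\end{quote}

We now encode $K^*$ by a sequence of integers. The surface $F$ is a regular neighborhood of a $\varphi$--invariant graph with two vertices and five edges. The curve $\partial F$ runs along ten edges, and $\varphi$ shifts it by one. So the universal cover $\widetilde F$ is a thickened planar $5$--valent tree. Adding the ends of the tree compactifies $\widetilde F$ to a closed disk $D$.

The group $\pi=\pi_1(N)$ acts on $\widetilde N=\widetilde F\times\R$ by
\[\delta(z,t)=(\delta z,t+\chi(\delta)),\]
where $\chi\colon\pi\to\Z$ is the abelianization and the action on $\widetilde F$ preserves the tree. The stabilizer of a vertex is infinite cyclic, generated by a singular fiber with $\chi=2$. The stabilizer of an edge is generated by a singular fiber with $\chi=5$.

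Each component of $\partial\widetilde F$ runs along a line in the tree, which we call a {\it boundary path}. A conjugate of the meridian $m$ of $T_{5,2}$, with $\chi=1$, shifts this path by one edge, and we orient the path in that direction. Every oriented edge lies on exactly one oriented boundary path.

If a line enters a vertex along one edge and leaves along the $k$th edge after it in the cyclic order, we call $k\in\{1,2,3,4\}$ its {\it turning number} there. We choose the direction of the cyclic order so that boundary paths have all turning numbers equal to $1$.

Let $\gamma\in\pi$ be the class of $K^*$. Since $\chi(\gamma)=1$, it fixes no point of the tree. So it translates an axis by some number $\ell\ge1$ of edges, from an end $\gamma^-$ to an end $\gamma^+$. Let $k_1,\dots,k_\ell$ be the cyclic sequence of turning numbers along one period, and put
\[\Psi=\sum_{j=1}^{\ell}(2k_j-5).\]

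The axis is not a boundary path, with either orientation. Otherwise $K^*$ could be isotoped through sections into a collar of $\partial N$, and the return map would be reducible. It follows that $\ell>1$. Indeed, only one element with $\chi=1$ takes a given vertex to a given neighbor, and that element is a conjugate of $m$.

After a fiberwise isotopy, a lift of $K^*$ is $t\mapsto(A(t),t)$, where $A$ runs along the axis at constant speed and $A(t+1)=\gamma A(t)$. Pushing $A$ to one side of the axis defines the {\it axis framing} of $K^*$.

Write the time-one map of the lifted flow as $(z,t)\mapsto(h_t(z),t+1)$. Thus $h_t(A(t))=A(t+1)$. The maps $h_t$ move points a uniformly bounded distance, so they extend to $D$ by the identity on the ends. The hypothesis on closed orbits of $\Phi$ says that, for $z\in\widetilde F$ and $\chi(\delta)=1$,
\begin{equation}\label{eq:nofix}
h_t(z)=\delta z\quad\Longleftrightarrow\quad (z,t)\text{ lies on a $\delta$--invariant lift of }K^*.
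\end{equation}
The next two propositions apply winding number arguments, in the style of Brouwer's theory of planar maps, to two choices of $\delta$.

\begin{prop}\label{prop:frame}
The framing $\mu$ is the axis framing.
\end{prop}
\begin{proof}
Identify $D\setminus\{\gamma^\pm\}$ with the strip $\R\times[-1,1]$ so that $\gamma$ is the unit translation and $A(t)=(t,0)$. The vector
\[Z(z,t)=\gamma z-h_t(z)\in\R^2\]
is invariant under the action of $\gamma$ on $(z,t)$.

If $\gamma$ preserves the translate of our lift of $K^*$ by $\eta\in\pi$, then $\eta$ commutes with $\gamma$, and so preserves the axis. By (\ref{eq:nofix}), $Z$ is therefore nonzero whenever $z$ is off the axis. On the side $\R\times\{1\}$ it is horizontal. Hence its winding number over one period of $t\mapsto((t,s),t)$ is zero for $s=1$, and so for all $0<s\le1$. Thus $Z$ has winding number zero along the axis framing.

The winding number of $Z$ around a meridian of $K^*$ is the index of $x$, which is zero. So $Z$ has winding number zero along every framing, and in particular along $\mu$.

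Represent $\mu$ by a curve $(z(t),t)$ in the suspension of the stable prong. At time $t+1$, both $\gamma z(t)$ and $h_t(z(t))$ lie on the prong issuing from $A(t+1)$, and the second is nearer to $A(t+1)$. Sliding the second point to $A(t+1)$ deforms $Z$, through nonzero vectors, to
\[\gamma z(t)-A(t+1)=z(t)-A(t).\]
The winding number of this vector is the difference between $\mu$ and the axis framing.
\end{proof}

\begin{prop}\label{prop:turn}
No $k_j$ equals $1$, and no two cyclically consecutive $k_j$ both equal $2$. Consequently $\Psi\ge0$.
\end{prop}
\begin{proof}
Let $b$ be a boundary path, shifted by a conjugate $c$ of $m$ from an end $c^-$ to an end $c^+$. Let $I$ be the open arc of $\partial D\setminus\{c^\pm\}$ that contains all the other ends, ordered from $c^-$ to $c^+$. We claim that the following cannot both hold:
\begin{itemize}
\item[(a)] $\gamma^-<c\gamma^-<\gamma^+<c\gamma^+$ in $I$;
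\item[(b)] $A(s)=cA(s')$ only when $s-s'=1/\ell$.
\end{itemize}

Let $\mathcal C$ be the space of ordered pairs of distinct points of $D$. Since $c$ is not conjugate to $\gamma$, (\ref{eq:nofix}) shows that $G(z,t)=(h_t(z),cz)$ maps the contractible space $(D\setminus\{c^\pm\})\times\R$ into $\mathcal C$. It takes $I\times\R$ to pairs of points of $I$. As $z\to\gamma^\pm$, it tends to $(\gamma^\pm,c\gamma^\pm)$ uniformly in $t$. Hence the path
\[\sigma(t)=G(A(t),t)=(A(t+1),cA(t)),\qquad -\infty\le t\le\infty,\]
is homotopic in $\mathcal C$, rel endpoints, to a path of pairs in $I$. Along such a path the second point stays ahead of the first. So $\sigma$ is homotopic to a path $\sigma_2$ in which the second point completes its journey before the first one starts.

Now assume (b). Since $\ell>1$, the pairs $(A(s),cA(s'))$ with $s-s'\ge1$ all lie in $\mathcal C$. So $\sigma$ is also homotopic to a path $\sigma_1$ in which the first point completes its journey before the second one starts.

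During each leg of $\sigma_1$ or $\sigma_2$, the stationary point lies on $\partial D$. We may therefore take $D$ to be round and all four legs to run along straight chords. If (a) holds, the two chords cross, and the difference of the two points winds once around the origin along $\sigma_1\sigma_2^{-1}$. This contradiction proves the claim.

Suppose some $k_j=1$. Then the axis meets some boundary path $b$ in a segment with vertices $u_0,\dots,u_d$, where $d\ge2$ and $cu_i=u_{i+1}$. The ends $\gamma^-,c\gamma^-,\gamma^+,c\gamma^+$ branch off $b$ at $u_0,u_1,u_d,u_{d+1}$ respectively, which gives (a). The lines $A$ and $cA$ meet exactly in $[u_1,u_d]$, where their parameters differ by one edge. This gives (b), a contradiction.

Suppose the axis has turning number $2$ at consecutive vertices $u_0,u_1$. Let $b$ be the boundary path containing the oriented edge $u_0u_1$. Number the edges at $u_1$ cyclically so that $b$ enters along $0$ and leaves along $1$. Then $A$ enters along $0$ and leaves along $2$, while $cA$ enters along $4$ and leaves along $1$. The two lines meet only at $u_1$, so (b) holds. The arc $I$ passes the branches at $u_1$ in the order $4,3,2$, so $c\gamma^-<\gamma^+$ and (a) holds. This is again a contradiction.

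Finally, the values $k_j=2,3,4$ contribute $-1,1,3$ to $\Psi$, and each $2$ is followed by a $3$ or a $4$. So $\Psi\ge0$.
\end{proof}

Using $N\subset S^3$, form the link $L=T_{5,2}\cup K^*$, which has linking number one. Let $M$ be its exterior and let $\nu$ be the meridian of $K^*$. The framing $\mu$ is an integer $w$, and $[\mu]=m+w\nu$ in $H_1(M)$. Let $L(0,w)$ denote surgery on $L$ with coefficients $0$ and $w$. This surgery first produces $Y$ and then undoes the surgery on $K$, so
\begin{equation}\label{eq:S3}
L(0,w)=S^3.
\end{equation}

\begin{prop}\label{prop:casson}
The Casson invariant of $L(0,w)$ is $\pm(\Psi+3)/10$.
\end{prop}
\begin{proof}
{\it Step 1: the Alexander polynomial of $L$.} The manifold $M$ fibers over the circle, with fiber of Euler characteristic $-4$. So $\Delta_L(m,\nu)$ has degree $4$ in $m$, and it equals the homological Lefschetz zeta function of the flow \cite{Fried2}. With constant term $1$, the part of degree one in $m$ is the sum of the homology classes of the period one orbits, weighted by index. The only contribution comes from the boundary circle at $x$, which has index $-1$ and class $\mu$. Using the symmetry of $\Delta_L$ and the Torres relation $\Delta_L(m,1)\doteq\Delta_{T_{5,2}}(m)$, we get
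\begin{equation}\label{eq:Alex}
\Delta_L=1-m\nu^w+a(\nu)m^2-m^3\nu^{e-w}+m^4\nu^e
\end{equation}
for some integer $e$ and some Laurent polynomial $a(\nu)$.

Let $\Delta^{\rm s}=m^{-2}\nu^{-e/2}\Delta_L$ be the symmetrized polynomial. Let $\beta$ be its mixed second derivative with respect to $\log m$ and $\log\nu$ at $m=\nu=1$. The middle term of (\ref{eq:Alex}) does not contribute, so
\[\beta=2e-2\big(\tfrac e2-w\big)=e+2w.\]

{\it Step 2: the Casson invariant $\lambda$.} We derive the special case that we need of a known formula \cite{MP}. Recall that $\frac1j$--surgery on a knot in a homology sphere adds $ja_2$ to $\lambda$.

First do $+1$--surgery on $K^*$. The result has Casson invariant $a_2(K^*)$. In it, $T_{5,2}$ becomes a knot with Alexander polynomial $\Delta^{\rm s}(m,m^{-1})$, whose $a_2$ is $3+a_2(K^*)-\beta$. The coefficient $0$ on this knot becomes $-1$. Hence $\lambda(L(0,1))=\beta-3$.

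Next, $L(0,w)$ is obtained from $L(0,1)$ by $-\frac1{w-1}$--surgery on the dual knot of $K^*$. The $0$--surgery on this dual knot is $Y$, so it has $a_2=3$. Therefore
\begin{equation}\label{eq:lambda}
\lambda(L(0,w))=\beta-3w=e-w.
\end{equation}

{\it Step 3: the Euler class.} Let $\xi$ be the plane field tangent to the fibers. Let $\varepsilon\in H_1(M)$ be dual to the Euler class of $\xi|_M$ relative to the vector field normal to $\partial M$. On an open cone around the class of the fibration, the Thurston norm is evaluation on $-\varepsilon$ \cite{Thurston}, and it equals the Alexander norm \cite{McM}. By (\ref{eq:Alex}), $-\varepsilon=4m+e\nu$.

We compute $\varepsilon$ in a second way. Since $H^2(N)=0$, there is a nowhere zero section $v$ of $\xi$ over $N$. Let $\rho_x$ be the number of turns, relative to $v$, that the framing $\mu$ makes along $K^*$. Let $\rho_y$ be the number of turns, relative to $v$, that the normal to $\partial F$ makes along $m$.

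The class $\varepsilon$ is the sum, over the two tori of $\partial M$, of the curves dual to the angle between $v$ and the normal. This angle has degree $\pm1$ on $\nu$ and $\pm3$ on $\partial F$, and $\partial F$ is homologous to $\nu$ in $M$. Hence
\[-\varepsilon=(\mu\pm\rho_x\nu)+(3m\mp\rho_y\nu).\]
The coefficients of $\mu$ and $m$ are positive because they record the contributions of the two boundary circles to $-\chi$ of the fiber. The other two signs are opposite because $\varepsilon$ is independent of $v$, whereas twisting $v$ by a generator of $H^1(N)$ changes $\rho_x$ and $\rho_y$ by the same nonzero integer. Comparing the coefficients of $\nu$ gives
\begin{equation}\label{eq:rho}
e-w=\pm(\rho_x-\rho_y).
\end{equation}

Give $F$ a flat $\varphi$--invariant metric in which the edges of the graph are straight and meet at angles $2\pi/5$. This gives a flat connection on $\xi$ over $N$. The rate at which $v$ rotates relative to this connection is a closed $1$--form. It has the same integral over $K^*$ and $m$, since they are homologous in $N$. So $\rho_x-\rho_y$ may be computed using parallel transport in place of $v$.

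At a vertex with turning number $k$, a path turns through $(2k-5)/10$ of a full turn, up to one overall choice of sign. By Proposition~\ref{prop:frame}, $\mu$ turns with the axis, for a total of $\Psi/10$. Along $m$, the normal turns with a boundary path through one vertex, for a total of $-3/10$. Thus $\rho_x-\rho_y=\pm(\Psi+3)/10$. Now apply (\ref{eq:lambda}) and (\ref{eq:rho}).
\end{proof}

By Propositions~\ref{prop:turn} and~\ref{prop:casson}, $L(0,w)$ has nonzero Casson invariant, which contradicts (\ref{eq:S3}). So $0$ is characterizing for $T_{5,2}$, and Theorem~\ref{thm:main} is proved.

\end{document}
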